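\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\im{\operatorname{im}}
\newcommand\Span{\operatorname{Span}}
\newcommand\F{\mathbb{F}}

\begin{document}

\title[Weights and the central representation]{A short proof that the
centre acts nontrivially in cohomology for a class of nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cairns, Jessup and Nikolayevsky proved that if a nilpotent Lie algebra has an
abelian ideal of codimension one, then each of its one-dimensional central
extensions has nontrivial central representation. We give a short proof by
counting $\mathfrak{sl}_2$-weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $L$ be a finite dimensional Lie algebra over a field $\F$ of
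characteristic zero, and let $Z$ be its centre. For $z\in Z$, the interior
product $i_z$ anticommutes with the differential of $\Lambda L^*$, and so it
acts on the cohomology $H^*(L)$ with trivial coefficients. The resulting
action of $\Lambda Z$ is the \emph{central representation}. Cairns and Jessup
\cite{CJ1} conjectured that it is nontrivial whenever $L$ is nilpotent. They
verified this for several families, and Pestov \cite{SP} settled the $2$-step
case; for the question of faithfulness, see \cite{CJ1,CJ2}. The purpose of
this note is to give a simpler proof of the following result of Cairns, Jessup
and Nikolayevsky \cite{CJN}.

\begin{theorem}
Let $z$ be a non-zero central element of a Lie algebra $L$ such that $L/\F z$
is nilpotent and has an abelian ideal of codimension one. Then $i_z$ acts
nontrivially on $H^*(L)$. In particular, the central representation of $L$ is
nontrivial.
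\end{theorem}

The proof in \cite{CJN}, the only earlier one known to us, reduces the Theorem
to a statement about a nilpotent operator $\theta$ and a $2$-vector $\Omega$
annihilated by it. It then puts the pair $(\theta,\Omega)$ in canonical form,
using the classification of nilpotent Hamiltonian matrices. After the easy
cases, four cases remain. Each needs its own explicit preimage under $\theta$,
and the last also needs a separate construction and a dimension count.

We keep the reduction, and one construction from the easy cases. The canonical
form is not needed, and the four cases give way to a single argument resting
on two observations. First, an element of positive $\mathfrak{sl}_2$-weight
lies in the image of $\theta$, so no preimage has to be computed. Second, if
$\Omega$ is a non-degenerate $2$-vector on a space of dimension $2r$, then no
non-zero product of $r$ vectors is a multiple of $\Omega$. We may therefore
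choose $r$ vectors for their weights alone, without regard to $\Omega$.

Apart from elementary linear algebra, we use only the description of finite
dimensional $\mathfrak{sl}_2$-modules. This is a familiar tool for the Betti
numbers of nilpotent algebras with an abelian ideal of codimension one; see
\cite{AS,AABRW} for that subject.

\section{Preliminaries}
\label{s:pre}

\subsection{Reduction to linear algebra}
\label{ss:red}

This subsection follows \cite[Section~2.1]{CJN}. Exterior products are written
by juxtaposition. Let $\theta$ be a nilpotent operator on a finite dimensional
space $V$, acting on $\Lambda V$ as a derivation; $\im\theta$ will mean
$\theta(\Lambda V)$. The following statement is \cite[Proposition~1]{CJN}; its
new proof occupies Section~\ref{s:proof}.

\begin{proposition}\label{p:main}
Let $\epsilon\in V$ and $\Omega\in\Lambda^2V$, with $\theta\Omega=0$ and
$\Omega\notin\im\theta$. Then some $\beta\in\Lambda V$ satisfies
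\begin{enumerate}[{\rm (A)}]
\item\label{it:A} $\Omega\beta=0$ and $\theta\beta=0$,
\item\label{it:B} $\beta\notin\Omega\Lambda V$,
\item\label{it:C} $\epsilon\beta\in\im\theta+\Omega\Lambda V$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the Theorem from Proposition~\ref{p:main}]
Write $L/\F z=I\oplus\F u$, where $I$ is the abelian ideal. A linear splitting
$L=I\oplus\F u\oplus\F z$ gives $L^*=V\oplus\F u^*\oplus\F z^*$, with $V=I^*$.
Let $\theta$ be the transpose of the nilpotent operator $-\operatorname{ad}u$
on the ideal $I$ of $L/\F z$. Then
\[
du^*=0,\qquad d\phi=u^*\theta\phi\quad(\phi\in\Lambda V),\qquad
dz^*=u^*\epsilon+\Omega
\]
for some $\epsilon\in V$ and $\Omega\in\Lambda^2V$, and $d^2z^*=0$ gives
$\theta\Omega=0$. For $\alpha,\beta,\gamma\in\Lambda V$, the form
$\omega=z^*(\beta+u^*\alpha)-\gamma$ satisfies
\[
i_z\omega=\beta+u^*\alpha,\qquad
d\omega=\Omega\beta-z^*u^*\theta\beta
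+u^*(\epsilon\beta+\Omega\alpha-\theta\gamma).
\]

If $\Omega=\theta\gamma$ for some $\gamma$, take $\alpha=1$ and $\beta=0$.
Then $\omega$ is closed, and $i_z\omega=u^*$ is a non-zero $1$-form, so it is
not exact.

Otherwise take $\beta$ from Proposition~\ref{p:main}. By \eqref{it:A} and
\eqref{it:C}, we can choose $\alpha$ and $\gamma$ so that $\omega$ is closed.
Every exact form lies in the ideal generated by $u^*$ and $\Omega$. So if
$i_z\omega$ were exact, setting $u^*=z^*=0$ would give
$\beta\in\Omega\Lambda V$, contrary to \eqref{it:B}.
\end{proof}

\subsection{Weights and the Lefschetz decomposition}
\label{ss:weights}

A nilpotent operator $X$ on a finite dimensional space has a Jordan basis,
made up of chains $e,Xe,\dots,X^me$ with $X^{m+1}e=0$. We give the members of
such a chain the \emph{weights} $-m,-m+2,\dots,m$, in this order. On a tensor
product of spaces, each with a nilpotent operator and a Jordan basis, we let
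weights add and we let $X$ act by the Leibniz rule. Thus $X$ always raises the
weight by $2$.

\begin{lemma}\label{l:weights}
In such a tensor product, $X^w$ maps the subspace of weight $-w$ bijectively
onto the subspace of weight $w$, for every $w\ge0$. In particular, every
element of positive weight lies in the image of $X$.
\end{lemma}

\begin{proof}
On a chain $e_j=X^je$, $0\le j\le m$, put $He_j=(2j-m)e_j$ and
$Ye_j=j(m+1-j)e_{j-1}$. The operators $X,H,Y$ make the span of the chain an
$\mathfrak{sl}_2$-module, and every finite dimensional
$\mathfrak{sl}_2$-module is a direct sum of modules of this form
\cite[Ch.~VIII, \S1]{B}. This applies to the tensor product, where the weights
are the eigenvalues of $H$. For a single chain the assertion is clear.
\end{proof}

From now on, $V,\theta,\epsilon$ and $\Omega$ are as in
Proposition~\ref{p:main}. Since $\Omega\ne0$, we can write
$\Omega=p_1q_1+\dots+p_rq_r$, where $r\ge1$ and $p_1,q_1,\dots,p_r,q_r\in V$
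are linearly independent. Put
\[
S=\Span(p_1,q_1,\dots,p_r,q_r),\qquad
P=\{\lambda\in\Lambda^rS \mid \Omega\lambda=0\}.
\]
The space $S$ consists of the contractions $i_y\Omega$ with $y\in V^*$, and
$\theta\Omega=0$ gives $\theta(i_y\Omega)=-i_{y\circ\theta}\Omega$. Hence $S$
is $\theta$-invariant. So is $P$, because $\theta$ commutes with
multiplication by $\Omega$.

Part \eqref{it:Lef} of the next lemma is classical (see
\cite[Proposition~1.2.30]{H}), and part \eqref{it:notim} is a special case of
\cite[Lemma~2]{CJN}. We prove all three parts.

\begin{lemma}\label{l:Lef}
{\ }
\begin{enumerate}[{\rm (a)}]
\item\label{it:Lef}
$\Lambda^{r+1}S=\Omega\Lambda^{r-1}S$ and
$\Lambda^rS=P\oplus\Omega\Lambda^{r-2}S$.
\item\label{it:notim}
If $\lambda\in P$ is non-zero and $v_1,\dots,v_n\in V$, $n\ge0$, are linearly
independent modulo $S$, then $v_1\cdots v_n\lambda\notin\Omega\Lambda V$.
\item\label{it:dec}
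If $x_1,\dots,x_r\in S$ are linearly independent, then
$x_1\cdots x_r\notin\Omega\Lambda^{r-2}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $p_iq_i$ on $\Lambda\Span(p_i,q_i)$ has the three chains
$(1,p_iq_i)$, $(p_i)$ and $(q_i)$. The tensor product of these $r$ spaces is
$\Lambda S$; there $X$ is multiplication by $\Omega$, and $\Lambda^jS$ has
weight $j-r$. By Lemma~\ref{l:weights}, the maps
\[
\Omega\colon\Lambda^{r-1}S\to\Lambda^{r+1}S,\qquad
\Omega^2\colon\Lambda^{r-2}S\to\Lambda^{r+2}S
\]
are bijective. This gives \eqref{it:Lef}.

For \eqref{it:notim}, extend $v_1,\dots,v_n$ to a basis of a complement $T$ of
$S$, so that $\Lambda V=\Lambda T\otimes\Lambda S$. If $v_1\cdots v_n\lambda$
were a multiple of $\Omega$, comparing the coefficients of $v_1\cdots v_n$
would give $\lambda\in\Omega\Lambda^{r-2}S$, contrary to \eqref{it:Lef}.

For \eqref{it:dec}, suppose $x_1\cdots x_r=\Omega\eta$ with
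$\eta\in\Lambda^{r-2}S$. For each $i$ we have $\Omega x_i\eta=0$, and so
$x_i\eta=0$, since $\Omega$ is injective on $\Lambda^{r-1}S$. Thus $\eta$ is
divisible by $x_1\cdots x_r$. As its degree is $r-2$, it is zero, a
contradiction.
\end{proof}

\section{Proof of Proposition~\ref{p:main}}
\label{s:proof}

Put $\epsilon_j=\theta^j\epsilon$, and let $n\ge0$ be the least index with
$\epsilon_n\in S$. Since $\theta$ is nilpotent on $V/S$, the vectors
$\epsilon_0,\dots,\epsilon_{n-1}$ are linearly independent modulo $S$.

We first dispose of two degenerate situations. The product used in the first
of them comes from \cite[Lemma~4(1)]{CJN}.

\begin{lemma}\label{l:easy}
Proposition~\ref{p:main} holds in each of the following cases:
\begin{enumerate}[{\rm (1)}]
\item\label{it:e1} $\epsilon_{n+1}=0$ or $\theta P=0$;
\item\label{it:e2} $n\le1$ and $\theta P\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
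\eqref{it:e1} Under either hypothesis, the space
$P_0=\{\lambda\in P\mid\epsilon_n\lambda=0\}$ is $\theta$-invariant. It is
non-zero: if we write $\epsilon_n=\sum c_ix_i$ with $c_i\in\F$ and
$0\ne x_i\in\Span(p_i,q_i)$, then $x_1\cdots x_r\in P_0$. As $\theta$ is
nilpotent, it annihilates some non-zero $\lambda\in P_0$. Take
$\beta=\epsilon_0\cdots\epsilon_{n-1}\lambda$ (so $\beta=\lambda$ if $n=0$).
From $\Omega\lambda=\theta\lambda=\epsilon_n\lambda=0$ we get
$\Omega\beta=\theta\beta=\epsilon\beta=0$. This gives \eqref{it:A} and
\eqref{it:C}, and \eqref{it:B} is Lemma~\ref{l:Lef}\eqref{it:notim}.

\eqref{it:e2} As $\theta$ is nilpotent on $\theta P$, there is $\lambda\in P$
such that $\beta=\theta\lambda$ is non-zero and $\theta\beta=0$. Since
$\beta\in P$, we have \eqref{it:A}, and also \eqref{it:B} by
Lemma~\ref{l:Lef}\eqref{it:notim}. Finally,
$\epsilon\beta=\theta(\epsilon\lambda)-\epsilon_1\lambda$ and
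$\epsilon_1\lambda\in\Lambda^{r+1}S=\Omega\Lambda^{r-1}S$, which gives
\eqref{it:C}.
\end{proof}

It remains to treat the case $n\ge2$, $\epsilon_{n+1}\ne0$. Let $m$ be the
largest index with $\epsilon_m\ne0$. Then $m\ge n+1\ge3$, and
$\epsilon_{m-1},\epsilon_m$ are linearly independent vectors of $S$. We have
$r\ge2$, for otherwise $\Omega$ would be a scalar multiple of
$\epsilon_{m-1}\epsilon_m=\theta(\epsilon_{m-2}\epsilon_m)$.

Choose any Jordan basis for $\theta$ on $S$. At least half of each chain has
non-negative weight, so the basis contains at least $r$ vectors of
non-negative weight. Among them we can find $s_1,\dots,s_{r-2}$ which are
linearly independent modulo $\Span(\epsilon_{m-1},\epsilon_m)$. Put
\[
\sigma=\epsilon_{m-1}\epsilon_ms_1\cdots s_{r-2}\in\Lambda^rS .
\]
We claim that
\begin{equation}\label{eq:key}
\epsilon\,\theta^k\sigma\in\im\theta\qquad\text{for all }k\ge0.
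\end{equation}
Indeed, let $J$ be the span of the chain $\epsilon_0,\dots,\epsilon_m$, in
which $\epsilon_j$ has weight $2j-m$. In
$J^{\otimes3}\otimes S^{\otimes(r-2)}$, where each factor carries its own
weights, the tensor
\[
\epsilon_0\otimes\theta^k(\epsilon_{m-1}\otimes\epsilon_m\otimes
s_1\otimes\dots\otimes s_{r-2})
\]
has weight at least $-m+(m-2)+m=m-2>0$. By Lemma~\ref{l:weights}, it lies in
the image of $\theta$. Exterior multiplication
$J^{\otimes3}\otimes S^{\otimes(r-2)}\to\Lambda V$ commutes with $\theta$ and
sends this tensor to $\epsilon\,\theta^k\sigma$, which proves \eqref{eq:key}.

By Lemma~\ref{l:Lef}\eqref{it:Lef} we can write $\sigma=\lambda+\Omega\eta$
with $\lambda\in P$ and $\eta\in\Lambda^{r-2}S$, and $\lambda\ne0$ by
Lemma~\ref{l:Lef}\eqref{it:dec}. Let $\beta=\theta^k\lambda$ be the last
non-zero term of the sequence $\lambda,\theta\lambda,\theta^2\lambda,\dots$.
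Then $\beta\in P$ and $\theta\beta=0$, so \eqref{it:A} holds, and
\eqref{it:B} follows from Lemma~\ref{l:Lef}\eqref{it:notim}. Finally, by
\eqref{eq:key},
\[
\epsilon\beta=\epsilon\,\theta^k\sigma-\Omega\,\epsilon\,\theta^k\eta
\in\im\theta+\Omega\Lambda V,
\]
which is \eqref{it:C}. This proves Proposition~\ref{p:main}, and with it the
Theorem. \qed

\end{document}
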